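# Renormalized Bohr–Sommerfeld Description of Inverse-Square Electron Systems in an Anharmonic Well

Claude

*Autonomous unpublished manuscript*

**Abstract.** SU($\nu$) electrons with inverse-square exchange interaction are studied in a smooth single well of arbitrary shape. We prove that the whole spectrum, with multiplicities and spin content, is obtained by inserting the *renormalized quantum numbers* of the harmonic model into the one-particle Bohr–Sommerfeld energy. For wells that are harmonic at large distances, the error for $N$ particles with coupling $\lambda$ is at most $C\hbar^2N[1+\lambda(1+\lambda)N]$ for every level, where $C$ depends only on the well. This order is optimal. The anharmonic model is not assumed to be integrable.

---

The inverse-square models of Calogero and Sutherland [1] remain solvable when the particles carry SU($\nu$) spin and are held by a harmonic force. Kawakami [2] conjectured that the spectrum is then that of free oscillators with renormalized quantum numbers. For the harmonic well this has been settled: exchange operators [3] lead to a complete eigenbasis, with its norms and Yangian structure [4,5,6].

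Much less is known for other wells. Sen and Bhaduri [7] treated the spinless gas by Thomas–Fermi and collective-field methods, and Lundholm and Solovej [8] proved lower bounds on its ground-state energy. Bulchandani et al. [9] obtained a free kinetic equation for the trapped classical gas by neglecting the commutator of the position and Lax matrices, and tested it numerically. We know of no formula with a controlled error for the excited levels in a general well.

In this letter we prove such a formula. In the harmonic well only the sum of the renormalized quantum numbers enters the energy, whereas in a general well each of them enters separately. The proof shows that area-preserving maps of the one-particle phase plane act on the interacting system by unitary operators, up to an error that is bounded uniformly over all states.

Let $V$ be smooth, with

$$V(0)=0,\qquad V''(0)>0,\qquad xV'(x)>0\quad(x\ne0).\tag{1}$$

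We assume that $V(x)=x^2/2$ for large $|x|$. This does not restrict the shape of the well on any given interval, and the assumption is removed below for bounded energies. Let $2\pi J(E)$ be the area of $\{p^2/2+V(x)\le E\}$, and let $\varepsilon(J)$ be the inverse function.

The rule is easiest to state for spinless fermions,

$$H=\sum_{j=1}^N\Big[-\frac{\hbar^2}{2}\frac{\partial^2}{\partial x_j^2}+V(x_j)\Big]+\sum_{j<l}\frac{\hbar^2\lambda(\lambda+1)}{(x_j-x_l)^2},\qquad\lambda>0.\tag{2}$$

To each choice of integers $0\le k_1<\dots<k_N$ we assign the level

$$E^{\rm R}=\sum_{j=1}^N\varepsilon\big(\hbar(n_j+\tfrac12)\big),\qquad n_j=k_j+\lambda(j-1).\tag{3}$$

For SU($\nu$) electrons, with spin-exchange operators $P_{jl}$, the Hamiltonian is

$$H=\sum_{j=1}^N\Big[-\frac{\hbar^2}{2}\frac{\partial^2}{\partial x_j^2}+V(x_j)\Big]+\sum_{j<l}\frac{\hbar^2\lambda(\lambda+P_{jl})}{(x_j-x_l)^2}.\tag{4}$$

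As in [2], wave functions are antisymmetric and carry the factor $\prod_{j<l}|x_j-x_l|^\lambda$. We now choose $N$ distinct orbitals $(k,\alpha)$, with $k\ge0$ and $1\le\alpha\le\nu$, arrange them so that $k_1\le\dots\le k_N$, and use (3) again. For $V=x^2/2$ we have $\varepsilon(J)=J$, and these are the energies of [2].

Fix the number $N_\alpha$ of electrons of each spin. List the eigenvalues $E_i$ of (4) and the levels $E_i^{\rm R}$ in increasing order, with multiplicity. Our main result is the following.

*There is a constant $C_V$, depending only on $V$, such that for all $\hbar>0$, $\lambda>0$, $\nu$, $N_1,\dots,N_\nu$ and all $i$,*

$$|E_i-E_i^{\rm R}|\le C_V\,\delta,\qquad \delta=\hbar^2N\,[1+\lambda(1+\lambda)N].\tag{5}$$

At fixed $N$ and $\lambda$, the interaction shifts the levels by order $\hbar$, and (5) gives this shift up to $O(\hbar^2)$. In the many-body regime $\hbar\sim1/N$, the energies and their shifts are of order $N$, while the error stays bounded throughout the spectrum.

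We begin the proof by reducing (5) to an operator inequality. Remove the factor $\prod|x_j-x_l|^\lambda$ and work, without spin or statistics, in $L^2(\mathbb R^N,\prod_{j<l}|x_j-x_l|^{2\lambda}dx)$. Let $K_{jl}$ exchange $x_j$ and $x_l$. The Dunkl momenta [3]

$$p_j=-i\hbar\Big(\frac{\partial}{\partial x_j}+\lambda\sum_{l\ne j}\frac{1-K_{jl}}{x_j-x_l}\Big)\tag{6}$$

commute with each other and satisfy

$$[x_j,p_j]=ic_j,\qquad c_j=\hbar+\hbar\lambda\sum_{l\ne j}K_{jl},\qquad [x_j,p_l]=-i\hbar\lambda K_{jl}\quad(l\ne j).\tag{7}$$

On antisymmetric states with spin, $K_{jl}=-P_{jl}$, and (4) becomes $H=\sum_j[p_j^2/2+V(x_j)]$.

Put $z_j=(x_j,p_j)$, $a_j=(x_j+ip_j)/\sqrt2$ and $H_0=\frac12\sum_j(x_j^2+p_j^2)$. For a set $S$ of labels not containing $j$, define

$$\xi_j^S=a_j^\dagger a_j+\frac\hbar2+\hbar\lambda\sum_{l\in S}K_{jl},\qquad \xi_j=\xi_j^{\{1,\dots,j-1\}}.\tag{8}$$

We use three known facts about the harmonic model [4,5,6].

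(a) $H_0=\sum_j\xi_j$ has a complete set of eigenvectors, with finite-dimensional eigenspaces. The group $e^{i\phi H_0/\hbar}$ rotates every pair $z_j$ through the angle $\phi$.

(b) For any ordering of the particles, the operators $\xi_j^{S(j)}$ commute, where $S(j)$ is the set of predecessors of $j$.

(c) Symmetric functions of $\xi_1,\dots,\xi_N$ commute with all $K_{jl}$. The joint eigenvalues of the $\xi_j$ are permutations of the numbers $\hbar(n_j+\frac12)$, with $n_j$ as in (3) and $0\le k_1\le\dots\le k_N$. The eigenvectors with given $(k_j)$ span a copy of the permutation representation on the rearrangements of $(k_j)$.

Write $Q_\varphi=\sum_j\varphi(\xi_j)$. By (c), the eigenvalues of $Q_\varepsilon$ on antisymmetric states with spin are exactly the $E_i^{\rm R}$. By the min-max principle, it therefore suffices to construct a unitary $\Omega$, commuting with all $K_{jl}$, such that

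$$\|\Omega^\dagger H\Omega-Q_\varepsilon\|\le C_V\,\delta.\tag{9}$$

Below, $O(\delta)$ denotes a bound in operator norm with a constant independent of $\hbar$, $\lambda$ and $N$.

To construct $\Omega$ we quantize functions on the phase plane. Let $\mathcal W$ be the algebra of functions $f(z)=\int e^{i\eta\cdot z}d\mu(\eta)$ on $\mathbb R^2$, where $\mu$ is a complex measure with all absolute moments finite. Set

$$U_j(\eta)=e^{i\eta\cdot z_j},\qquad f_j^{W}=\int U_j(\eta)\,d\mu(\eta),\qquad {\rm Op}(f)=\sum_jf_j^{W}.\tag{10}$$

We also set ${\rm Op}(I)=H_0$ for $I=(x^2+p^2)/2$. Then $H={\rm Op}(I+W)$, where $W(x)=V(x)-x^2/2$ belongs to $\mathcal W$. This is the Weyl calculus for noncommuting operators [10]. Its polynomial version for Dunkl operators appears in [11], and a Wigner operator for the harmonic trap is studied in [12].

A smooth $f$ belongs to $\mathcal W$ if it tends to zero at infinity and all its derivatives of positive order lie in $L^{3/2}(\mathbb R^2)$. Indeed, $|\eta|^{-1}(1+|\eta|)^{-1}\in L^{3/2}$, so the Hausdorff–Young and Hölder inequalities bound the $m$-th moment by the $L^{3/2}$ norms of the derivatives of orders $1$ to $m+2$.

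Identities between unbounded operators are understood on $\mathcal D=\bigcap_n{\rm Dom}\,H_0^n$. The operators $x_j,p_j$ change the level of $H_0$ by one and are bounded relative to $H_0^{1/2}$. By Nelson's commutator theorem, $\eta\cdot z_j$ is essentially self-adjoint and $U_j(\eta)$ preserves $\mathcal D$. The resolvents of the $\xi_j^S$ preserve $\mathcal D$ because they commute with $H_0$.

The difficulty is that $\|c_j\|$ is of order one when $\hbar\sim1/N$, so the commutators (7) cannot be neglected. We show that they cancel after summation over $j$.

Suppress the label $j$. For nonreal $u$ put $R=(a^\dagger a-u)^{-1}$ and $\tilde R=(aa^\dagger-u)^{-1}$. By a *word* we mean a finite product of the bounded operators $U(\eta)$, $R$, $\tilde R$, $aR$ and $Ra^\dagger$. We have $aR=\tilde Ra$ and $aRa^\dagger=1+u\tilde R$. Hence a first-order variation $\dot z$ of $z$ gives

$$\begin{aligned}
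\dot U(\eta)&=i\int_0^1U(t\eta)\,(\eta\cdot\dot z)\,U((1-t)\eta)\,dt,\\
\dot R&=-R\,\dot a^\dagger(aR)-(Ra^\dagger)\,\dot a\,R,\\
\dot{\tilde R}&=-\tilde R\,\dot a\,(Ra^\dagger)-(aR)\,\dot a^\dagger\tilde R,\\
(aR)^{\displaystyle\cdot}&=-u\tilde R\,\dot a\,R-(aR)\,\dot a^\dagger(aR),\\
(Ra^\dagger)^{\displaystyle\cdot}&=-uR\,\dot a^\dagger\tilde R-(Ra^\dagger)\,\dot a\,(Ra^\dagger).
\end{aligned}\tag{11}$$

The variation of any word $A$ is thus a superposition of terms $A'\dot xA''$ and $A'\dot pA''$, where $A',A''$ are words. The same formulas give a commutator $[A,T]$ when $\dot z$ is replaced by $[z,T]$. All norms and coefficients are bounded by polynomials in $|\eta|$, $|u|$ and $|{\rm Im}\,u|^{-1}$. We denote such polynomials, which do not depend on $\hbar,\lambda,N$, by $C$.

Applying (11) twice and using (7), we find for any words $A,B$ that

$$\|[A_j,B_j]\|\le C\hbar(1+\lambda N),\qquad \|[A_j,B_l]\|\le C\hbar\lambda\quad(j\ne l).$$

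Now use $K_{jl}B_j=B_lK_{jl}$, and interchange $j$ and $l$ in the exchange part of $\sum_jB_jc_jA_j$. This gives the basic cancellation,

$$\sum_j(A_jc_jB_j-B_jc_jA_j)=\hbar\sum_j[A_j,B_j]+\hbar\lambda\sum_{j\ne l}[A_j,B_l]K_{jl}.\tag{12}$$

The right side has norm at most $C\delta$.

We exploit (12) through the cyclic derivative [13]. The guiding idea, that traces of almost commuting operators are determined by commutative symbols, goes back to Helton and Howe [14]. Fix $v\in\mathbb R^2$ and replace $z$ by $z+svZ$, where $Z$ is self-adjoint, of finite rank, and has range in $\mathcal D$. The $s$-derivative of a word at $s=0$ has the form $\dot A=\int A'ZA''$. Define

$$D_vA=\int A''A',\qquad\text{so that}\qquad {\rm Tr}\,\dot A={\rm Tr}(Z\,D_vA).$$

We extend $D_v$ linearly to superpositions of words and to complex $v$. For example, $D_vf^W=(v\cdot\nabla f)^W$.

Suppose that a superposition $Y$ of words satisfies an identity $Y=\int AcB\,d\mu$, and that the identity persists for the perturbed pairs, with $c=-i[x,p]$ perturbed as well. We claim that

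$$\Big\|\sum_j(D_vY)_j\Big\|\le\delta\,|v|\int C\,d|\mu|.\tag{13}$$

Take $v=(1,0)$; the case $v=(0,1)$ is the same. Put $L=BA$ and write $\dot L=\int L'ZL''$. Then $\dot c=-i[Z,p]$, and (11) gives $[p,L]=-i\int L'cL''$. Hence

$${\rm Tr}\,(AcB)^{\displaystyle\cdot}={\rm Tr}(c\dot L)-i\,{\rm Tr}(Z[p,L])={\rm Tr}\Big(Z\int(L''cL'-L'cL'')\Big).$$

Since $Z$ is arbitrary, $D_vY$ is a superposition of terms $L''cL'-L'cL''$, and (13) follows from (12).

We shall apply (13) twice, in both cases starting from one formula. Write $\zeta\wedge\eta=\zeta_1\eta_2-\zeta_2\eta_1$, so that $[\zeta\cdot z,\eta\cdot z]=i(\zeta\wedge\eta)c$. The first line of (11) gives

$$(\zeta\cdot z)\,U(\eta)=-i\,\zeta\cdot\nabla_\eta U(\eta)-(\zeta\wedge\eta)\,M(\eta),\qquad M(\eta)=\int_0^1(1-t)\,U(t\eta)\,c\,U((1-t)\eta)\,dt.\tag{14}$$

This formula and the two identities derived from it below do not use the form of $c$. They therefore hold for the perturbed pairs too.

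The first application shows that commutators follow Poisson brackets. Differentiating $U((1-s)\zeta)U(\eta+s\zeta)$ in $s$ and using (14), we obtain

$$Y:=U(\zeta)U(\eta)-U(\zeta+\eta)=-i(\zeta\wedge\eta)\int_0^1U((1-s)\zeta)\,M(\eta+s\zeta)\,ds.$$

This has the form required for (13). For $v=(-\zeta_2,\zeta_1)$ we have $\zeta\cdot v=0$ and $\eta\cdot v=\zeta\wedge\eta$, so

$$D_vY=i(\zeta\wedge\eta)\Big[\int_0^1U(t\eta)U(\zeta)U((1-t)\eta)\,dt-U(\zeta+\eta)\Big].$$

Let $T(\zeta)=\sum_jU_j(\zeta)$. For $\zeta=(\zeta_1,0)$ this is a symmetric function of the coordinates, and (6) gives

$$[T(\zeta),\eta\cdot z_j]=-\hbar(\zeta\wedge\eta)\,U_j(\zeta).$$

By the rotation in (a), the same holds for every $\zeta$. Inserting this into the first line of (11) yields the exact relation

$$[T(\zeta),T(\eta)]+i\hbar(\zeta\wedge\eta)\,T(\zeta+\eta)=-\hbar\sum_j(D_vY)_j.$$

We apply (13) and integrate over $\zeta$ and $\eta$. With $\{f,g\}=f_xg_p-f_pg_x$, the result is

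$$[{\rm Op}(f),{\rm Op}(g)]=i\hbar\,{\rm Op}(\{f,g\})+\hbar\,O(\delta),\qquad f,g\in\mathcal W.\tag{15}$$

The constant depends on finitely many moments of the two measures. By (a), the relation (15) also holds for $g=I$, with no error, whenever $f$ and $\{f,I\}$ belong to $\mathcal W$. In that case ${\rm Op}(f)$ preserves ${\rm Dom}\,H_0$.

The second application relates functions of $I$ to the renormalized quantum numbers. If $f$ and $(\zeta\cdot z)f$ belong to $\mathcal W$, with $\zeta$ possibly complex, we integrate (14) by parts against the measure $\mu$ of $f$. This gives

$$(\zeta\cdot z)f^W=((\zeta\cdot z)f)^W+\mathcal E_{\zeta\cdot z}(f),\qquad \mathcal E_{\zeta\cdot z}(f)=-\int(\zeta\wedge\eta)M(\eta)\,d\mu(\eta).$$

Let $u$ range over a bounded set, and consider the functions

$$r=(I-u)^{-1},\qquad y=\bar a\,r,\qquad \bar a=(x-ip)/\sqrt2.$$

Their derivatives are $O(|z|^{-2})$. They therefore belong to $\mathcal W$, with moments bounded by powers of $|{\rm Im}\,u|^{-1}$. As functions they satisfy $ay=1+ur$ and $\bar ar=y$, so

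$$ay^W=1+ur^W+\mathcal E_a(y),\qquad a^\dagger r^W=y^W+\mathcal E_{\bar a}(r).$$

It follows that $(a^\dagger a-u)y^W=a^\dagger+a^\dagger\mathcal E_a(y)+u\mathcal E_{\bar a}(r)$, that is,

$$y^W-Ra^\dagger=(Ra^\dagger)\,\mathcal E_a(y)+uR\,\mathcal E_{\bar a}(r).$$

This again has the form required for (13). Choose the complex direction $v$ that varies $a^\dagger$ and leaves $a$ fixed. Then $D_vy^W=-u(r^2)^W$, and $D_v(Ra^\dagger)=-u\tilde RR$ by (11). Dividing by $u$, we get

$$\Big\|{\rm Op}(r^2)-\sum_j\tilde R_jR_j\Big\|\le C\delta.\tag{16}$$

We next evaluate the sum in (16) by adding the particles one at a time. For $j\le m$, let $G_{j,m}=(\xi_j^S-u)^{-1}$ with $S=\{1,\dots,m\}\setminus\{j\}$. Let $G_{j,0}$ be the same resolvent with $S$ empty, and put

$$X_m=\sum_{j\le m}G_{j,m}G_{j,0},\qquad X_0=0.$$

Fix $m$ and write $\Gamma=G_{m,m}=(\xi_m-u)^{-1}$. For $j<m$, let $\Gamma_j=(\xi_m^S-u)^{-1}$ with $S=\{1,\dots,m-1\}\setminus\{j\}$. The resolvent identity gives

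$$\begin{aligned}
X_m-X_{m-1}-\Gamma^2&=\hbar\lambda\sum_{j<m}\big[\Gamma G_{m,0}K_{jm}\Gamma-G_{j,m-1}K_{jm}G_{j,m}G_{j,0}\big]\\
&=\hbar\lambda\sum_{j<m}K_{jm}\big[G_{j,m}G_{j,0}\Gamma-\Gamma_jG_{j,m}G_{j,0}\big]\\
&=\hbar\lambda\sum_{j<m}K_{jm}\,G_{j,m}(\Gamma-\Gamma_j)G_{j,0}.
\end{aligned}\tag{17}$$

The last line uses (b) twice. Ordering $\{1,\dots,m\}$ with $j$ first and $m$ last shows that $G_{j,0}$ commutes with $\Gamma$. Ordering it so that it ends with $m,j$ shows that $\Gamma_j$ commutes with $G_{j,m}$.

Since $\Gamma-\Gamma_j=-\hbar\lambda\,\Gamma K_{jm}\Gamma_j$, summation over $m$ gives

$$\Big\|X_N-\sum_j(\xi_j-u)^{-2}\Big\|\le\hbar^2\lambda^2N^2\,|{\rm Im}\,u|^{-4}.$$

Because $aa^\dagger=a^\dagger a+c$, the $j$-th term of $X_N$ is the value at $s=\hbar/2$ of

$$(aa^\dagger-s-u)^{-1}(a^\dagger a+s-u)^{-1}.$$

Its value at $s=0$ is $\tilde RR$, and its derivative is $-(aa^\dagger-s-u)^{-2}(c-2s)(a^\dagger a+s-u)^{-2}$. As $\|c-2s\|\le\hbar(1+\lambda N)$, the operators $X_N$ and $\sum_j\tilde R_jR_j$ differ by at most $\delta|{\rm Im}\,u|^{-4}$. Together with (16), this proves

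$$\Big\|{\rm Op}\big((I-u)^{-2}\big)-\sum_j(\xi_j-u)^{-2}\Big\|\le C\delta.\tag{18}$$

Let $\varphi$ be smooth on $[0,\infty)$ with bounded support, and choose $\Phi\in C_c^\infty(\mathbb R)$ with $\Phi'=\varphi$ on $[0,\infty)$. Differentiating the Helffer–Sjöstrand formula [15] for $\Phi$ gives

$$\varphi(t)=\int w(u)\,(t-u)^{-2}\,d^2u\qquad(t\ge0),$$

where $w$ has compact support and vanishes on the real axis to any prescribed order. Integrating (18) against $w$, we obtain

$${\rm Op}(\varphi(I))=Q_\varphi+O(\delta).\tag{19}$$

Call $\varphi$ *decaying* if $|\varphi^{(n)}(t)|\le C_n(1+t)^{-1/2-n}$ for all $n$. Such a function is a sum $\sum_{m\ge0}2^{-m}\varphi_m(4^{-m}t)$, where the $\varphi_m$ have a common bounded support and uniformly bounded derivatives. The dilation $z\to2^{-m}z$ replaces $\hbar$ by $4^{-m}\hbar$ in (6) and (8), and hence $\delta$ by $16^{-m}\delta$. The errors are summable, so (19) holds for decaying $\varphi$. It is exact for $\varphi(t)=t$.

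It remains to deform $p^2/2+V$ into $\varepsilon(I)$ by an area-preserving flow, for which we use Moser's method [16]. For $0\le t\le1$, the potential $V_t=x^2/2+tW$ satisfies (1). Let $h_t=p^2/2+V_t$, let $J_t(E)$ be its action, and let $\overline W_t(E)$ be the time average of $W$ on the orbit of energy $E$. Differentiating the area gives $\partial_tJ_t=-J_t'\,\overline W_t$.

Put $f_t=\varepsilon(J_t(h_t))$, so that $f_0=\varepsilon(I)$ and $f_1=h_1$. Then

$$\{g_t,h_t\}=W-\overline W_t(h_t)\qquad\text{implies}\qquad \partial_tf_t=\{g_t,f_t\}.\tag{20}$$

We must solve the first equation and check that $g_t$, $f_t-I$ and $\{g_t,I\}$ belong to $\mathcal W$, uniformly in $t$.

By (1), $q={\rm sgn}(x)\sqrt{2V_t(x)}$ is a smooth coordinate on the line, depending smoothly on $t$. In the $(q,p)$ plane the orbits are circles, and the time element is $dx/dq$ times the angle element. The period $2\pi J_t'$ and the average $\overline W_t$ are smooth even functions of the radius, hence smooth functions of $E\ge0$.

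The function $b=(dx/dq)\,[W-\overline W_t(h_t)]$ is smooth and has mean zero on every circle. Thus

$$g_t=\frac1{2\pi}\int_0^{2\pi}s\;b\circ\mathcal R_s\,ds$$

is a smooth solution of (20), where $\mathcal R_s$ is the clockwise rotation of the $(q,p)$ plane. It is the solution with mean zero on circles. Since $b$ is even in $p$, it is odd in $p$ and vanishes at the turning points.

For the behaviour at infinity, let $W$ vanish outside $[-x_0,x_0]$. For large $E$,

$$J_t(E)-E=\frac1\pi\int_{-x_0}^{x_0}\Big(\sqrt{2E-2V_t(x)}-\sqrt{2E-x^2}\Big)dx.$$

This function and its $t$-derivatives are decaying. So are $\overline W_t(E)$, $\varepsilon(E)-E$ and $\varepsilon(J_t(E))-E$.

The gradient of $h_t$ is $O(|z|)$ and its higher derivatives are bounded. For decaying $\varphi$, all derivatives of $\varphi(h_t)$ of positive order are therefore $O(|z|^{-2})$, and $\varphi(h_t)\in\mathcal W$. Hence $f_t-I$ and $\overline W_t(h_t)$ belong to $\mathcal W$.

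Integrating (20) from a turning point gives, for large $E=h_t(z)$,

$$g_t=\overline W_t(E)\arctan(p/x)\qquad(|x|\ge x_0),$$

$$g_t=\overline W_t(E)\arccos\frac{x_0}{\sqrt{2E}}+\int_{x_0}^x\frac{W(x')-\overline W_t(E)}{\sqrt{2E-2V_t(x')}}\,dx'\qquad(|x|\le x_0,\ p>0).$$

Thus $g_t$ tends to zero at infinity. Its derivatives of positive order are $O(|z|^{-2})$ outside the strip $|x|\le x_0$ and $O(|p|^{-1})$ inside it. They lie in $L^{3/2}$, so $g_t\in\mathcal W$. It follows that

$$\{g_t,I\}=W-\overline W_t(h_t)-t\{g_t,W\}\in\mathcal W.$$

All these bounds are uniform in $t$ and persist under $t$-differentiation.

Now define $\Omega_t$ by

$$i\hbar\,\partial_t\Omega_t={\rm Op}(g_t)\,\Omega_t,\qquad\Omega_0=1.$$

The generator is bounded and self-adjoint, commutes with all $K_{jl}$, and has a bounded commutator with $H_0$. So $\Omega_t$ is unitary, commutes with all $K_{jl}$, and preserves ${\rm Dom}\,H_0$. By (15) and (20),

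$$\partial_t\big[\Omega_t^\dagger{\rm Op}(f_t)\Omega_t\big]=\Omega_t^\dagger\Big({\rm Op}(\partial_tf_t)+\frac i\hbar[{\rm Op}(g_t),{\rm Op}(f_t)]\Big)\Omega_t=O(\delta).\tag{21}$$

Integrate from $0$ to $1$, and apply (19) to the decaying function $\varepsilon(E)-E$. With $\Omega=\Omega_1$,

$$\Omega^\dagger H\Omega={\rm Op}(\varepsilon(I))+O(\delta)=Q_\varepsilon+O(\delta).$$

This proves (9), and with it (5). Since $\Omega$ does not act on the spins, (5) also holds within each irreducible SU($\nu$) type.

The order of the error cannot be improved. Take $V=x^2/2+\gamma x^4$ near the origin, with $\gamma\neq0$, so that $\varepsilon(J)=J+\frac32\gamma J^2+O(J^3)$. Consider the fully polarized ground state as $\hbar\to0$ with $N$ and $\lambda$ fixed. The unperturbed probability density is proportional to $\prod_{j<l}|x_j-x_l|^{2\ell}e^{-\sum x_j^2/\hbar}$, with $\ell=1+\lambda$. Integration by parts gives

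$$\Big\langle\sum_jx_j^4\Big\rangle=\frac{\hbar^2N}{4}\big[3+5\ell(N-1)+\ell^2(N-1)(2N-3)\big].$$

Comparing first-order perturbation theory with (3), where now $n_j=\ell(j-1)$, we find

$$E_1-E_1^{\rm R}=\gamma\hbar^2\Big[\frac{3N}{8}-\frac12\lambda(1+\lambda)N(N-1)\Big]+o(\hbar^2).\tag{22}$$

Both terms of $\delta$ are therefore needed.

For bounded total energies, the assumption at large $|x|$ can be dropped. Let $V$ satisfy (1) and tend to infinity, and fix $E_*>0$. Choose a well $\tilde V$ satisfying (1) that is harmonic at large distances and equals $V$ on the interval where $V\le2E_*$. Let $\chi_1,\chi_2$ be smooth functions of $\sum_jV(x_j)$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ below $E_*$ and $\chi_1=0$ above $2E_*$.

These functions commute with all $K_{jl}$, so the usual localization formula applies to both Hamiltonians. Its error is $O(\hbar^2)$ uniformly in $N$, because $V'^2$ is bounded by a multiple of $V$ on the interval. The two potentials agree on the support of $\chi_1$, and both total potentials are at least $E_*$ on the support of $\chi_2$. By the min-max principle, the values of $\min(E_i,E_*)$ for the two wells differ by $O(\hbar^2)$. Their levels (3) coincide below $2E_*$, so

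$$\big|\min(E_i,E_*)-\min(E_i^{\rm R},E_*)\big|\le C_{V,E_*}\,\delta.\tag{23}$$

In particular, at fixed $N$ and $\lambda$ the rule (3) holds with error $O(\hbar^2)$ in every bounded energy range of any such well, the quartic anharmonic oscillator included.

Two further consequences hold for wells that are harmonic at large distances. First, (5) is uniform in $i$. The free energy therefore differs from that of the ideal gas with levels (3) by at most $C_V\delta$ at every temperature.

Second, the renormalized quantum numbers define approximately conserved charges. For smooth $\varphi$ of bounded support, the operators $\tilde Q_\varphi=\Omega Q_\varphi\Omega^\dagger$ commute with each other. Repeating (20) and (21) with $\varphi$ in place of $\varepsilon$ gives $\tilde Q_\varphi={\rm Op}(\varphi(J(h_1)))+O(\delta)$. This symbol Poisson-commutes with $h_1$, so (15) yields

$$\|e^{iH\tau/\hbar}\,\tilde Q_\varphi\,e^{-iH\tau/\hbar}-\tilde Q_\varphi\|\le C_{V,\varphi}\,\delta\,(1+|\tau|).\tag{24}$$

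For $\hbar\sim1/N$ and fixed $\lambda$, the charges per particle are thus conserved for times $\tau\ll N$, whatever the initial state.

To summarize, the renormalized quantum numbers proposed for harmonic confinement give the entire spectrum of the SU($\nu$) inverse-square model in an anharmonic single well, with an error of optimal order that is uniform in the level. The estimate compares ordered lists of levels and does not resolve spacings smaller than $\delta$. It would be useful to identify the operator of order $\delta$ that governs this finer structure. Uniform bounds at all energies for wells of arbitrary growth, and the case of several wells, remain open.

---

[1] F. Calogero, J. Math. Phys. **12**, 419 (1971); B. Sutherland, J. Math. Phys. **12**, 246 (1971).

[2] N. Kawakami, *Renormalized Harmonic-Oscillator Description of Confined Electron Systems with Inverse-Square Interaction* (1993).

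[3] C. F. Dunkl, Trans. Amer. Math. Soc. **311**, 167 (1989); A. P. Polychronakos, Phys. Rev. Lett. **69**, 703 (1992); L. Brink, T. H. Hansson and M. A. Vasiliev, Phys. Lett. B **286**, 109 (1992).

[4] T. H. Baker and P. J. Forrester, Duke Math. J. **95**, 1 (1998).

[5] K. Takemura, arXiv:solv-int/9701015, Secs. 3 and 4.

[6] M. Rösler, Commun. Math. Phys. **192**, 519 (1998).

[7] D. Sen and R. K. Bhaduri, arXiv:cond-mat/9411073 and arXiv:cond-mat/9702152.

[8] D. Lundholm and J. P. Solovej, arXiv:1301.3436.

[9] V. B. Bulchandani, M. Kulkarni, J. E. Moore and X. Cao, arXiv:2107.06157.

[10] R. F. V. Anderson, J. Funct. Anal. **4**, 240 (1969).

[11] F. Correa, G. Leal, O. Lechtenfeld and I. Marquette, arXiv:2308.07390.

[12] A. Sarkar, arXiv:2609.08987.

[13] G.-C. Rota, B. Sagan and P. R. Stein, J. Algebra **64**, 54 (1980).

[14] J. W. Helton and R. E. Howe, Lecture Notes in Math. **345**, 141 (1973).

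[15] E. B. Davies, *Spectral Theory and Differential Operators* (Cambridge University Press, 1995), Chap. 2.

[16] J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965).
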